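\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ZR}{\mathbb{Z}_R}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}

\begin{document}

\title{Beyond Restricted Isometry:\\ The Optimal Sampling Rate of the Random Demodulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random demodulator of Tropp, Laska, Duarte, Romberg, and Baraniuk acquires a signal with $K$ significant frequencies and Nyquist rate $W$ from $R<W$ samples per second. Those authors proved that $R=O(K\log^6W)$ suffices for uniform, stable recovery by $\ell_1$ minimization, and they conjectured a rate near $K\log^2W$. Later work reached $O(K\log^2K\log^2W)$. This paper proves that $O(K\log W)$ samples per second suffice at every sparsity level, and that no reconstruction method achieves the same guarantee at a rate of lower order. At the optimal rate the system can fail to have the restricted isometry property. The proof rests instead on a covering theorem for the level sets of sequences whose Fourier transforms have small $L_1$ norm.
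\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{lassical} sampling theory ties the cost of acquiring a signal to its bandwidth: frequencies up to $W/2$ Hz call for $W$ samples per second. When only $K\ll W$ frequencies carry significant energy, far fewer linear measurements determine the signal. The sharpest results of this kind concern dense random matrices, which are hard to realize in hardware. The guarantees for practical architectures usually contain several additional logarithms, and it is rarely known which of them are necessary. We settle this question for one such architecture.

\subsection{The Random Demodulator}

The \emph{random demodulator} \cite{TLDRB} multiplies its input by a random sign that changes $W$ times per second. It integrates the product over consecutive intervals of length $1/R$ and records the $R$ integrals. A convex program then reconstructs the spectrum.

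Tropp et al.\ proved two theorems about this system. A sparse signal with random frequencies and phases is recovered exactly when $R\ge C[K\log W+\log^3W]$. When $R\ge CK\log^6W$, a single draw of the signs recovers all signals, with an error controlled by the noise and by the distance to the $K$-sparse signals. They conjectured that the second rate should be closer to $K\log^2W$. The best bound we know in the literature is $R\ge CK\log^2K\log^2W$ \cite{EYRW,ZGSL}.

\subsection{Results}

We prove the uniform, stable guarantee under the condition
$$R\ge CK\log W.$$
This improves both theorems of \cite{TLDRB}, and it is one logarithm below their conjecture. We also prove a matching lower bound that holds for every reconstruction method and every $K$.

The earlier uniform guarantees were derived from the restricted isometry property (RIP). We show that, when $W/R\ge\log R$, the RIP requires $R\ge cK\log R\log\log R$. The optimal rate therefore cannot be obtained from the RIP in general.

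\subsection{Outline}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:results} states the theorems. Section~\ref{sec:disc} explains the argument and its limits, and Section~\ref{sec:related} describes related work. The proofs occupy Appendices~\ref{app:matrix}--\ref{app:lower}.

\section{The Demodulator in Matrix Form}\label{sec:model}

\subsection{Signals and Samples}

We use the discrete model of \cite{TLDRB}. A signal is an amplitude vector $s\in\CC^W$ indexed by the frequencies modulo $W$, where $W\ge2$. As in the theorems of that paper, $R$ divides $W$. We write $Q=W/R$.

The \emph{random demodulator matrix} is $\Phi=HDF$. Here $F$ is the unitary DFT matrix, $D$ is diagonal with independent uniform signs $\varepsilon_0,\dots,\varepsilon_{W-1}$, and $H$ sums consecutive blocks of $Q$ entries. The entries of $\Phi$ are
\begin{equation}\label{eq:entries}
\varphi_{r\omega}=\frac1{\sqrt W}\sum_{k=0}^{Q-1}\varepsilon_{rQ+k}\,\ee^{-2\pi\ii(rQ+k)\omega/W},\qquad r=0,\dots,R-1.
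\end{equation}

\subsection{Signal Recovery}

Given samples $y=\Phi s+\nu$ with $\|\nu\|_2\le\eta$, we estimate $s$ by a solution $s^\sharp$ of
\begin{equation}\label{eq:bp}
\min\|v\|_1\quad\text{subject to}\quad\|\Phi v-y\|_2\le\eta.
\end{equation}
For an integer $1\le K\le W$, we write $s_K$ for a best $K$-sparse approximation of $s$ in $\ell_1$.

\section{Theoretical Recovery Results}\label{sec:results}

\subsection{Uniform and Stable Recovery}

\begin{thm}[Recovery of General Signals]\label{thm:main}
There are universal constants $C,c>0$ with the following property. Suppose that $R$ divides $W$ and
$$R\ge CK\log W.$$
Then, outside an event of probability at most $\ee^{-cR/K}\le W^{-1}$, the following holds for all $s\in\CC^W$, all $\eta\ge0$, and all $\nu$ with $\|\nu\|_2\le\eta$. Every solution of \eqref{eq:bp} with $y=\Phi s+\nu$ satisfies
\begin{equation}\label{eq:error}
\|s^\sharp-s\|_2\le C\eta+\frac1{\sqrt K}\|s-s_K\|_1 .
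\end{equation}
\end{thm}

The proof is completed in Appendix~\ref{app:stable}. Taking $\eta=0$ shows that every $K$-sparse vector is recovered exactly. In particular, the additive term $\log^3W$ in the result of \cite{TLDRB} for random signals is unnecessary.

\subsection{Optimality}

Call a matrix $\Phi$ \emph{$(K,B)$-stable} if some map $(y,\eta)\mapsto s^\sharp$ satisfies
$$\|s^\sharp-s\|_2\le B\max\Big\{\eta,\frac1{\sqrt K}\|s-s_K\|_1\Big\}\quad\text{whenever}\quad\|y-\Phi s\|_2\le\eta.$$
The map may depend on $\Phi$ in any way.

\begin{thm}[Necessary Sampling Rate]\label{thm:lower}
For each $B\ge1$ there is $c_B>0$ with the following property. Suppose that $R<W$ divides $W$ and $R\le c_BK\log W$. Then the probability that $\Phi$ is $(K,B)$-stable tends to zero as $W\to\infty$, uniformly in $K$ and $R$.
\end{thm}

The case $R=W$ must be excluded because $\Phi$ is then unitary.

The experiments in \cite{TLDRB}, which use random signals, suggest the rate $1.7K\log(W/K+1)$. For $K\le W^{1-\alpha}$ with fixed $\alpha>0$, Theorem~\ref{thm:main} proves this rule up to a constant, for all signals at once. For $K=W^{1-o(1)}$, Theorem~\ref{thm:lower} shows that the rule does not extend to uniform, stable recovery.

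\subsection{Failure of Restricted Isometry}

The RIP of order $K$ asks that $|\|\Phi s\|_2^2-1|\le\delta<1$ for every $K$-sparse unit vector $s$.

\begin{thm}[The RIP Needs More Samples]\label{thm:rip}
There is a universal $c>0$ with the following property. Suppose that $R$ divides $W$, that $W/R\ge\log R$, and that $R\le cK\log R\log\log R$. With probability tending to one as $R\to\infty$, some $K$-sparse unit vector has $\|\Phi s\|_2^2\ge2$.
\end{thm}

For example, let $W=R^2$ be large, and take the largest $K$ allowed by Theorem~\ref{thm:main}. A typical demodulator then satisfies \eqref{eq:error} but lacks the RIP of order $K$. Appendix~\ref{app:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:rip}.

\section{Discussion}\label{sec:disc}

\subsection{The Argument}

Let $L$ be a small multiple of $R/K$. We must bound $\|\Phi s\|_2$ from below when $\|s\|_1/\|s\|_2$ is at most of order $\sqrt K$. Such a signal can concentrate in about $L$ integration intervals, so an individual signal can fail with probability $\ee^{-O(L)}$. The task is to count the ways in which energy can be distributed among the intervals.

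We model this distribution by a real sequence $x$ on the cyclic group $\ZR$, with $\|x\|_2^2=L$ and with Fourier transform of $L_1$ norm at most one. Theorem~\ref{thm:cover} covers most of its level sets by sets whose weighted description length is $O(\log R+L^{7/8})$. A descent argument alone gives $O(\log R\log L)$. We remove the factor $\log L$ by finding additive structure in the level sets, which makes most of their points cheap to locate. An entropy argument then handles all signals and all covers together.

\subsection{A Consequence for Character Sums}

The same proof gives the following result. The norms are taken with respect to the uniform probability on $\ZR$.

\begin{cor}\label{cor:char}
Let $S$ be a uniformly random subset of $\ZR$, where $R\ge2$. With probability at least $1-R^{-1}$, every function $f(\theta)=\sum_{r\in S}x_r\ee^{2\pi\ii r\theta/R}$ satisfies $\|f\|_{L_2}\le C\sqrt{\log R}\,\|f\|_{L_1}$.
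\end{cor}

\subsection{Limitations}

Our constants are very large and do not explain the empirical constant $1.7$. We do not determine the rate for random signals when $K=W^{1-o(1)}$, nor the exact threshold for the RIP. Guarantees for greedy algorithms that assume the RIP do not follow from Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

\subsection{Analysis of the Random Demodulator}

The matrix $HD$ is block diagonal. Eftekhari et al.\ \cite[Thm.~1]{EYRW} proved the RIP for such matrices using the chaos bound of Krahmer, Mendelson, and Rauhut \cite{KMR}. For the demodulator their rate is $K\log^2K\log^2W$. Zhang et al.\ \cite{ZGSL} apply the same tool to modulated tight frames.

\subsection{Nonuniform Sampling and Random Convolution}

For randomly selected rows of the DFT, Burstein, Iosevich, and Krause \cite{BIK} recently obtained the RIP with $O(K\log(2K)\log(2\ee W/K))$ rows, improving on Haviv and Regev \cite{HR}. For random convolutions sampled at random positions, Mendelson, Rauhut, and Ward \cite{MRW} bypassed the RIP. They obtained the rate $K\log(\ee W/K)$ when $K\le c\sqrt{W/\log W}$, with extra logarithms for larger $K$. These results concern different matrices from \eqref{eq:entries}.

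\subsection{Proportional Sets of Characters}

Corollary~\ref{cor:char} belongs to a line of work on bounded orthonormal systems \cite{Tal,GMPT,BIK2}, where the general bound is $\sqrt{\log R\log\log R}$. Our improvement uses the cyclic structure. Green \cite{Green} found a similar distinction between cyclic groups and $\mathbb F_2^n$ for cliques in random Cayley graphs.

\subsection{Sources of the Techniques}

The use of one convex potential to pay for corrections at all amplitude levels comes from \cite{BIK}. Appendix~\ref{sec:shrink} is a variant of their descent, and Lemma~\ref{lem:dev} follows the same principle. The truncation in that lemma is in the spirit of Mendelson's small-ball method \cite{Men}.

Appendix~\ref{sec:coarse} combines a fourth-moment version of Chang's lemma \cite{Chang} with Green's method of counting by Freiman dimension \cite{Green}. Lemma~\ref{lem:radial} is a form of the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}. Dvir, Saraf, and Wigderson \cite{DSW} used this position to find correlated pairs in short linear dependencies, as we do. See \cite{MSZ} for recent work on additive energy and Freiman's lemma.

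Appendix~\ref{sec:fine} borrows product expansions \cite{McL} and the removal of neighboring terms \cite{Stein} from proofs of the central limit theorem. The passage from Theorem~\ref{thm:norm} to \eqref{eq:error} and the volume argument in Appendix~\ref{app:lower} are of a standard type \cite{FR}.

\appendices

\section{The Random Demodulator Matrix}\label{app:matrix}

\subsection{Notation}

The letters $C,c$ denote positive universal constants whose values may vary. For a sequence of sets, $U_{\le j}$ and $U_{<j}$ denote the unions over $i\le j$ and $i<j$.

We identify the row indices with $\ZR$. The symbol $\int$ without a differential means the average over $\theta\in\ZR$, and $L_q$ norms refer to this average. For $x\in\CC^{\ZR}$, put $\widehat x(\theta)=\sum_rx_r\ee^{2\pi\ii r\theta/R}$. Then $\|\widehat x\|_{L_2}=\|x\|_2$ and $\|x\|_\infty\le\|\widehat x\|_{L_1}$. For $L\ge1$, define
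$$\mathcal X_L=\{x\in\RR^{\ZR}:\ \|\widehat x\|_{L_1}\le1,\ \|x\|_2^2\le L\}.$$
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\widehat x\|_{L_q}\le L^{1-1/q}\qquad(x\in\mathcal X_L,\ 1\le q\le2).
\end{equation}

\subsection{Background}

We use the following published results.

\begin{prop}[Contraction {\cite[Thm.~7]{MZ}}]\label{prop:contr}
Let $a,X_1,\dots,X_n$ be bounded real functions on a set, let $\psi$ be $1$-Lipschitz, and let $\xi_r$ be independent uniform signs. Then
$$\E\sup\Big[a+\sum\nolimits_r\xi_r\psi(X_r)\Big]\le\E\sup\Big[a+\sum\nolimits_r\xi_rX_r\Big].$$
\end{prop}

\begin{prop}[Concentration {\cite[Thm.~6.7]{BLM}}]\label{prop:conc}
Let $Y$ be a bounded function of independent random variables, and let $Y_i$ be its infimum over the $i$th variable. If $\sum_i(Y-Y_i)^2\le\sigma^2$ everywhere, then $\Prob{Y>\E Y+\sigma\sqrt{2v}}\le\ee^{-v}$ for $v>0$.
\end{prop}

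\begin{prop}[Poincar\'e Inequality {\cite[Thm.~18.7]{LP}}]\label{prop:poisson}
Let $n=(n_a)$ be a finite family of independent Poisson variables with means $\mu_a$. Every square-integrable complex function $Y$ satisfies
$$\E|Y(n)-\E Y(n)|^2\le\sum\nolimits_a\mu_a\E|Y(n+e_a)-Y(n)|^2 .$$
\end{prop}

\begin{prop}[Entropy Projection {\cite[Thm.~11.6.1]{CT}}]\label{prop:kl}
Let $D(\cdot\|\cdot)$ be relative entropy on a finite set, and let $\pi_1$ be a strictly positive probability vector. If $\pi_0$ minimizes $D(\cdot\|\pi_1)$ on a closed convex set of probability vectors, then $D(\pi\|\pi_1)\ge D(\pi\|\pi_0)+D(\pi_0\|\pi_1)$ on that set.
\end{prop}

\begin{prop}[Uniform Convexity \cite{BCL}]\label{prop:bcl}
For $1<q\le2$ and complex functions $f,g$,
$$\|\tfrac{f+g}2\|_{L_q}^2+(q-1)\|\tfrac{f-g}2\|_{L_q}^2\le\tfrac12\big(\|f\|_{L_q}^2+\|g\|_{L_q}^2\big).$$
\end{prop}

For an integer $\lambda\ge1$, call a finite indexed family of vectors \emph{$\lambda$-spread} if each subspace $E$ contains at most $\lambda\dim E$ of its members. In particular, no member is zero.

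\begin{prop}[Rado--Horn \cite{Horn}]\label{prop:horn}
A $\lambda$-spread family can be partitioned into at most $\lambda$ linearly independent families.
\end{prop}

\subsection{The Rows}

Define unit vectors $v_\omega=Q^{-1/2}(\ee^{-2\pi\ii k\omega/W})_{0\le k<Q}$, and set
$$b_r(s)=\real\sum\nolimits_\omega s_\omega\ee^{-2\pi\ii r\omega/R}v_\omega,\qquad a_r(s)=\|b_r(s)\|_2\le\|s\|_1 .$$
The vector $b_r(s)$ is $\sqrt R$ times the real part of the $r$th block of $Fs$. Hence
\begin{equation}\label{eq:parseval}
\sum\nolimits_r\big[a_r(s)^2+a_r(\ii s)^2\big]=R\|s\|_2^2 .
\end{equation}
The variable $X_r(s)=\sqrt R\,\real(\Phi s)_r$ is the inner product of $b_r(s)$ with the $r$th block of signs. The maps $X_r$ are therefore independent and real-linear. A sum of random signs is subgaussian, and its fourth moment is at most three times its squared variance. Together with the Paley--Zygmund inequality, this gives
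\begin{equation}\label{eq:rows}
\E\ee^{\mu X_r(s)}\le\ee^{\mu^2a_r(s)^2/2}\quad(\mu\in\RR),\qquad\Prob{|X_r(s)|\ge a_r(s)/2}\ge\tfrac3{16}.
\end{equation}

\subsection{A Scalar Model for the Block Energies}

\begin{lemma}\label{lem:scalar}
Suppose that $\|s\|_1\le1$ and $\sum_ra_r(s)^2\ge1800L$. Then there is $x\in\mathcal X_L$ with
$$\|x\|_2^2=L\qquad\text{and}\qquad\sum_{r:\,|x_r|>a_r(s)}x_r^2\le L/5 .$$
\end{lemma}

\begin{proof}
Write $a_r=a_r(s)$ and $A=\sum_ra_r^2$. Draw one vector $g$ of $Q$ independent signs, and put $x'_r=g^Tb_r(s)$ for all $r$. Then
$$\E\|\widehat{x'}\|_{L_1}\le\sum\nolimits_\omega|s_\omega|\,\E|g^Tv_\omega|\le1.$$
Since $\E(x_r')^4\le3a_r^4$, the sum of $(x'_r)^2$ over the indices with $|x'_r|>30a_r$ has expectation at most $A/300$. By Markov's inequality, except with probability $1/15$, this sum is at most $A/10$ and $\|\widehat{x'}\|_{L_1}\le30$.

We also have $\E\|x'\|_2^2=A$ and $\E\|x'\|_2^4\le3A^2$. By Paley--Zygmund, $\|x'\|_2^2\ge A/2$ with probability at least $1/12$. Some $g$ therefore satisfies all three bounds. Take $x=\sqrt L\,x'/\|x'\|_2$. The scaling factor is at most $\sqrt{2L/A}\le1/30$, and the claims follow.
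\end{proof}

\section{Covering the Level Sets}\label{app:cover}

This appendix does not involve the random signs of the demodulator.

\subsection{Description Length}

A \emph{code} on a countable set is a function $\ell$ with values in $[0,\infty]$ and $\sum\ee^{-\ell}\le1$. We call its values \emph{costs}. A choice among $N$ alternatives can be given cost $\log N$, and an integer $n\ge0$ can be given cost $n+1$. Costs of successive choices add, even when the later alternatives depend on earlier choices. An object determined by such a description receives the least cost of any of its descriptions. All our codes depend only on $R$ and $L$.

Let $J=\lceil\log_4R\rceil$. The \emph{level sets} of $x\in\mathcal X_L$ are
$$\Delta_j=\{r:\ 2^{-j}<|x_r|\le2^{1-j}\},\qquad1\le j\le J.$$
They satisfy
\begin{equation}\label{eq:levels}
\sum\nolimits_j4^{-j}|\Delta_j|\le L,\qquad|\Delta_{\le j}|\le4^jL,\qquad\sum\nolimits_j4^{-j}|\Delta_{\le j}|\le\tfrac43L .
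\end{equation}

\begin{thm}[Covering]\label{thm:cover}
There is a universal $L_0$ with the following property. For $R\ge2$ and $L\ge\max\{L_0,\log R\}$, there is a code $\ell$ on the subsets of $\ZR$ such that every $x\in\mathcal X_L$ admits sets $S_1,\dots,S_J$ with
$$\sum_j4^{-j}|\Delta_j\setminus S_j|\le\frac L{10},\qquad\sum_j4^{-j}|S_j|\le33L,\qquad\sum_j4^{-j}\ell(S_j)\le C(\log R+L^{7/8}).$$
\end{thm}

We first construct larger sets $\Gamma_j$ and a code $\ell_0$ such that
\begin{equation}\label{eq:crude}
\sum_j4^{-j}|\Delta_j\setminus\Gamma_j|\le\frac L{20},\qquad\sum_j4^{-j}|\Gamma_j|\le\ee^{L^{1/3}},\qquad\sum_j4^{-j}\ell_0(\Gamma_j)\le C(\log R+L^{7/8}).
\end{equation}
We prove \eqref{eq:crude} once for sums over the \emph{coarse} levels $j\le L^{1/8}$ and once for sums over the \emph{fine} levels $j>L^{1/8}$. Merging the two codes adds $\log2$ to each cost. Afterward we shrink the sets.

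Throughout, $L$ is sufficiently large, so that $J\le L$, and
$$\lambda=\lfloor10^{-16}L\rfloor .$$

\subsection{Coarse Levels}\label{sec:coarse}

\begin{lemma}\label{lem:radial}
Let $(z_r)$ be a $\lambda$-spread family in a finite-dimensional real space. There is an inner product such that $\sum_r\langle z_r,v\rangle^2/\|z_r\|^2\le2\lambda$ for every unit vector $v$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:horn}, we may enlarge the family to a union of $\lambda$ bases. By Hadamard's inequality, the function
$$M\mapsto\sum\nolimits_r\log(z_r^TMz_r)-\lambda\log\det M$$
is bounded below on positive definite matrices. Choose an inner product within $1/4$ of the infimum. For a unit vector $v$, replacing $\|z\|^2$ by $\|z\|^2-\frac12\langle z,v\rangle^2$ halves the determinant. Therefore
$$-\tfrac14\le\lambda\log2-\tfrac12\sum\nolimits_r\langle z_r,v\rangle^2/\|z_r\|^2,$$
which implies the claim.
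\end{proof}

\begin{lemma}\label{lem:coarse}
The bounds \eqref{eq:crude} can be achieved on the coarse levels.
\end{lemma}

\begin{proof}
Let $g=\lceil\frac18\log_4L\rceil$. Divide the coarse levels into consecutive \emph{groups} of $g$ levels, the last possibly shorter. In Steps 1--3, fix a group $\{j_0,\dots,j_1\}$ and write
$$\Delta=\Delta_{\le j_1},\qquad\Delta^-=\Delta_{<j_0-16g}.$$
By \eqref{eq:levels}, $|\Delta^-|\le4^{j_0}/L$. If $\Delta$ is empty, use empty covers for this group.

\emph{Step 1: Lifting to a lattice.} Let $\Lambda\subset\Delta$ be maximal among the sets with no solution of $r_1+r_2=r_3+r_4$ in four distinct elements. Put $n=|\Lambda|$. Every solution in $\Lambda$ has two equal entries, so there are at most $6n^2$ solutions. For $v=\sgn(x)1_\Lambda$, inequality \eqref{eq:holder} gives
$$2^{-j_1}n\le\langle v,x\rangle\le\|\widehat v\|_{L_4}\|\widehat x\|_{L_{4/3}}\le(6n^2L)^{1/4}.$$
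Consequently,
\begin{equation}\label{eq:n}
n\le4^{j_1}\sqrt{6L}\le C4^{j_0}L^{5/8},\qquad\log(n+2)\le CL^{1/8}.
\end{equation}

Enumerate $\Lambda$, and let $\ev:\mathbb Z^n\to\ZR$ be the homomorphism that sends $e_i$ to its $i$th element. Let $\mathcal T=\{e_a+e_b-e_c:1\le a,b,c\le n\}$. By maximality, each $r\in\Delta$ has a lift $\sigma(r)\in\mathcal T$ with $\ev\sigma(r)=r$. Fix these lifts.

A \emph{relation} is a vector $\sigma(r_1)+\sigma(r_2)-\sigma(r_3)-\sigma(r_4)$, where $r_i\in\Delta$ and $r_1+r_2=r_3+r_4$. Relations lie in the kernel of $\ev$ and have $\ell_1$ norm at most $12$. Let $N\subset\RR^n$ be the real span of all relations and of $\sigma(\Delta^-)$. Write $z_r$ for the image of $\sigma(r)$ in $\RR^n/N$.

\emph{Step 2: The covers.} Examine the points of $\Delta_{j_0},\dots,\Delta_{j_1}$ in order of level. Accept $r$ if adding $z_r$ keeps the accepted family $\lambda$-spread, and reject it otherwise.

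Let $m(E)$ count the accepted vectors in a subspace $E$. Call $E$ \emph{tight} if $m(E)=\lambda\dim E$. A tight subspace remains tight as the process continues, and it is spanned by its accepted vectors. A sum of tight subspaces is tight, because
$$m(E+E')\ge m(E)+m(E')-m(E\cap E')\ge\lambda\dim(E+E').$$
Let $E_j$ be the largest tight subspace after level $j$. Then $\dim E_j\le|\Delta_{\le j}|/\lambda$, and $E_j$ contains $z_r$ for every point rejected so far.

Let $V_j\subset\RR^n$ be the preimage of $E_j$, and define
$$\Gamma_j=\ev(\mathcal T\cap V_j).$$
This set contains all rejected points of $\Delta_j$. Its size is at most $n^3\le\exp(CL^{1/8})$, which gives the second bound in \eqref{eq:crude}.

\emph{Step 3: Their cost.} The space $V_j$ has a basis consisting of relations and $k_j$ elements of $\mathcal T$, where
$$k_j\le|\Delta^-|+|\Delta_{\le j}|/\lambda.$$
Specifying $n$ and this basis costs at most $Cn\log(n+2)$. Specifying $\ev$ on the basis costs $k_j\log R$.

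The basis generates a sublattice of $\mathbb Z^n\cap V_j$. Its index is the greatest common divisor of the maximal minors of the basis matrix, so it is at most $12^n$. Two homomorphisms into $\ZR$ that agree on the sublattice differ by a homomorphism on the finite quotient. Since $\ZR$ embeds in the circle, there are at most $12^n$ such homomorphisms. Thus a further cost $n\log12$ determines $\ev$ on $\mathbb Z^n\cap V_j$, and hence determines $\Gamma_j$.

Sum over the at most $L^{1/8}$ coarse levels. By \eqref{eq:levels} and \eqref{eq:n},
$$\sum\nolimits_j4^{-j}\ell_0(\Gamma_j)\le C(1+L/\lambda)\log R+CL^{1/8}L^{5/8}L^{1/8}.$$
This is the third bound in \eqref{eq:crude}.

\emph{Step 4: The accepted points.} Apply Lemma~\ref{lem:radial} to the accepted family of each group. For accepted points of the same group, write $r\sim r'$ when
$$|\langle z_r,z_{r'}\rangle|\ge\tfrac13\|z_r\|\|z_{r'}\|.$$
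Each point is related to at most $18\lambda$ points, including itself.

Number the groups, and retain those in one residue class modulo $17$. Put $u_r=2^{-j}\sgn x_r$ for their accepted points $r\in\Delta_j$, and $u_r=0$ elsewhere.

Consider a solution of $r_1+r_2=r_3+r_4$ in the support of $u$. Work in the quotient space of the latest group represented in this solution. There $z_{r_1}+z_{r_2}=z_{r_3}+z_{r_4}$. Points from earlier retained groups lie in $\Delta^-$ and have zero vectors. Points from the latest group have nonzero vectors. If $z_{r_i}$ is the longest of the four, then $|\langle z_{r_i},z_{r_k}\rangle|\ge\|z_{r_i}\|^2/3$ for some $k\ne i$. Hence $r_i\sim r_k$.

There are six choices of the two positions. Once their entries are fixed, the other two entries determine each other. Cauchy--Schwarz now gives
$$\|\widehat u\|_{L_4}^4\le6\|u\|_2^2\sum_{r\sim r'}|u_ru_{r'}|\le108\lambda\|u\|_2^4 .$$
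By \eqref{eq:holder}, we have $\|u\|_2^2\le\langle u,x\rangle\le(108\lambda L)^{1/4}\|u\|_2$. Adding the $17$ classes,
$$\sum\nolimits_j4^{-j}|\Delta_j\setminus\Gamma_j|\le17\sqrt{108\lambda L}\le L/20 .$$
This is the first bound in \eqref{eq:crude}.
\end{proof}

\subsection{Fine Levels}\label{sec:fine}

The bound $|\Gamma_j|\le n^3$ deteriorates as $j$ grows, so we use different covers on the fine levels. We work with the real orthonormal basis
$$h_r(\theta)=\cos(2\pi r\theta/R)+\sin(2\pi r\theta/R),\qquad r\in\ZR.$$
It satisfies $|h_r|\le\sqrt2$ and
\begin{equation}\label{eq:product}
h_ah_r=\tfrac12(h_{a+r}+h_{a-r}+h_{r-a}-h_{-a-r}).
\end{equation}

\begin{lemma}\label{lem:fine}
The bounds \eqref{eq:crude} can be achieved on the fine levels.
\end{lemma}

\begin{proof}
Set
$$t=100/L,\quad p=L^{-17/16},\quad M=\exp(2t^2L/p),\quad\tau=\exp(-L^{1/10}),\quad Z=\exp(L^{1/9}).$$
Note that $\log M=2\cdot10^4L^{1/16}$. For fine $j$ and large $L$, each term in the list
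\begin{equation}\label{eq:scales}
L,\quad M,\quad1/\tau,\quad Z,\quad2^j
\end{equation}
exceeds any fixed power of its predecessor. Below, $o(1)$ tends to zero as $L\to\infty$, uniformly in all other quantities.

\emph{Step 1: The covers.} For an integer $d\ge1$, let $\mathcal F_d$ consist of two kinds of sets.
\begin{itemize}
\item If $d\le Z$, include every sumset $B+D\subset\ZR$ with $|B|,|D|\le d$.
\item For each product $\Pi$ of at most $d$ factors $1\pm\ii(t/p)2^{-k}h_a$, where $1\le k\le J$ and $a\in\ZR$, include the set of the $\min\{R,\lfloor Zd\rfloor\}$ indices $r$ with the largest values of $|\int\Pi h_r|$. Break ties by a fixed rule.
\end{itemize}
The family has at most $R^{Cd}$ members, each of size at most $Zd$.

For each fine $j$, start with $U_j=\Delta_j$. As long as some $d$ and $\Gamma\in\mathcal F_d$ satisfy $|U_j\cap\Gamma|>\lambda d$, delete $\Gamma$ from $U_j$. Let $\Gamma_j$ be the union of the sets used. Their parameters $d$ sum to at most $|\Delta_j|/\lambda$, so
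$$|\Gamma_j|\le Z|\Delta_j|/\lambda,\qquad\ell_0(\Gamma_j)\le C(1+|\Delta_j|/\lambda)\log R.$$
The last two bounds in \eqref{eq:crude} follow. The remainder $U_j=\Delta_j\setminus\Gamma_j$ satisfies
\begin{equation}\label{eq:generic}
|U_j\cap\Gamma|\le\lambda d\qquad(d\ge1,\ \Gamma\in\mathcal F_d).
\end{equation}

Set $U_j=\emptyset$ when $j$ is not fine. Put $u_r=2^{-j}\sgn x_r$ on $U_j$, and $u_r=0$ outside these sets. We know that $\|u\|_2^2\le L$, and we must prove that $\|u\|_2^2\le L/20$. To do so, we show that $f=\sum_ru_rh_r$ is close in $L_2$ to the bounded function $\sin(tf)/t$.

\emph{Step 2: Neighbors.} Fix a fine level $j$. If $D\subset\ZR$ has size $1\le n\le Z$, then
\begin{equation}\label{eq:translates}
|(b+D)\cap U_j|\le\lambda\quad\text{for all but at most $n^3$ elements $b\in\ZR$.}
\end{equation}
Otherwise we could choose $n$ disjoint exceptional translates, since each choice excludes at most $n^2$ values of $b$. Their union would violate \eqref{eq:generic}.

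Define
$$\rho_j(k)=\sum_{a\in U_{\le j}}\sum_{r\in U_j}\sum_{\sigma,\sigma'=\pm1}u_a^2\,1_{\{\sigma a+\sigma'r=k\}},\qquad D_j=\{0\}\cup\{k:\rho_j(k)>\tau\}.$$
The set $D_j$ is symmetric. We claim that $|D_j|\le Z$. If not, choose a symmetric $D\subset D_j\setminus\{0\}$ with $Z/2\le|D|\le Z$. Then \eqref{eq:translates} gives
$$\frac{\tau Z}2\le\sum_{k\in D}\rho_j(k)=2\sum_{a\in U_{\le j}}u_a^2\sum_{\sigma=\pm1}|(\sigma a+D)\cap U_j|\le4\lambda L+4Z^4\|u\|_\infty^2,$$
which contradicts \eqref{eq:scales}.

The \emph{neighbors} of $r\in U_j$ are
$$N(r)=\{a\in U_{\le j}:\ r-a\in D_j\ \text{or}\ r+a\in D_j\}.$$
Note that $r\in N(r)$. Let $\deg_j(a)$ count the $r\in U_j$ with $a\in N(r)$. By \eqref{eq:translates},
\begin{equation}\label{eq:degree}
\deg_j(a)\le2Z\ \text{ always},\qquad\deg_j(a)\le2\lambda\ \text{ with at most $2Z^3$ exceptions.}
\end{equation}

Fix $\alpha\in[0,1]$ for Steps 3--5. When working at level $j$, write $\alpha_a=1$ on $U_{<j}$ and $\alpha_a=\alpha$ on $U_j$. For $r\in U_j$, define
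$$f_j=\sum_{a\in U_{\le j}}\alpha_au_ah_a,\qquad g_r=\sum_{a\in N(r)}\alpha_au_ah_a,\qquad\delta_r=\int\sin(tf_j)h_r-t\alpha u_r .$$
We will prove that
\begin{equation}\label{eq:goal}
\sum\nolimits_j\sum\nolimits_{r\in U_j}|u_r\delta_r|\le5\cdot10^{-4}.
\end{equation}

\emph{Step 3: A random product.} At level $j$, draw independent Poisson variables $n_a$ with means $p\alpha_a$, for $a\in U_{\le j}$. Put
$$\Pi=\prod\nolimits_a\big(1+\ii(t/p)u_ah_a\big)^{n_a},\qquad Y_k=\int\Pi h_k\quad(k\in\ZR).$$
The Poisson generating function gives $\E\Pi=\ee^{\ii tf_j}$ and $\E|\Pi|^2\le M$ pointwise.

Let $d_j=\lceil16p|U_{\le j}|+4^jL^{-2}\rceil$. With probability at least $7/8$, we have both $\sum_an_a\le d_j$ and $\int|\Pi|^2\le16M$. On this event, the set $\{k:|Y_k|>2^{-j}L^{-2}\}$ has size at most $16M4^jL^4\le Zd_j$. It is then contained in a member of $\mathcal F_{d_j}$, so it meets $U_j$ in at most $\lambda d_j$ points.

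Call $r\in U_j$ \emph{good} if
$$\Prob{|Y_r|>2^{-j}L^{-2}}\le\tfrac14\qquad\text{and}\qquad p|N(r)|\le\tfrac12,$$
and \emph{bad} otherwise. By the preceding paragraph, at most $8\lambda d_j$ points violate the first condition. By \eqref{eq:degree}, at most $2p(2\lambda|U_{\le j}|+4Z^4)$ violate the second. Summing over levels,
\begin{equation}\label{eq:bad}
\sum_{r\text{ bad}}u_r^2\le C\lambda pL+C\lambda JL^{-2}+o(1)\le CL^{15/16}.
\end{equation}

Let $r\in U_j$ be good, and condition on the event that $n_a=0$ for all $a\in N(r)$. This event has probability at least $1/2$. The conditional mean of $Y_r$ is
$$y_r=\int\ee^{\ii t(f_j-g_r)}h_r .$$
Let $v_r$ be its conditional variance. The bound $|Y_r|\le2^{-j}L^{-2}$ has conditional probability at least $1/2$, so
$$|y_r|\le2^{-j}L^{-2}+\sqrt{2v_r}.$$
Apply Proposition~\ref{prop:poisson} to the remaining variables, and then remove the conditioning at the price of a factor two:
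$$v_r\le\frac{2t^2}p\sum_{a\in U_{\le j}\setminus N(r)}u_a^2\,\E\Big|\int\Pi h_ah_r\Big|^2 .$$
By \eqref{eq:product}, the squared modulus is at most $\sum_{\sigma,\sigma'}|Y_{\sigma a+\sigma'r}|^2$. All four indices lie outside $D_j$. Therefore
$$\sum_{r\in U_j\text{ good}}v_r\le\frac{2t^2}p\,\E\sum_{k\notin D_j}\rho_j(k)|Y_k|^2\le\frac{2t^2\tau M}p .$$
Summing over levels and using \eqref{eq:scales},
\begin{equation}\label{eq:cavity}
\sum_{r\text{ good}}|u_ry_r|\le L^{-1}+\sqrt{4LJt^2\tau M/p}=o(1).
\end{equation}

\emph{Step 4: The good points.} Use the bound $|1-\ee^{-\ii z}-\ii z|\le z^2/2$ with $z=tg_r$, and the identity $\int g_rh_r=\alpha u_r$. Taking imaginary parts, we obtain for good $r\in U_j$
\begin{equation}\label{eq:taylor}
|\delta_r|\le|y_r|+t\sum_{a\in N(r)}|u_a|\Big|\int(\ee^{\ii tf_j}-1)h_ah_r\Big|+t^2\sum_{a\in N(r)}u_a^2 .
\end{equation}
Multiply by $|u_r|=2^{-j}$ and sum over all good points. The first term contributes $o(1)$ by \eqref{eq:cavity}. The third contributes at most $2Zt^2L\sum_{j\text{ fine}}2^{-j}=o(1)$.

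For the second term, note that $\|(\ee^{\ii tf_j}-1)h_a\|_{L_2}\le t\sqrt{2L}$. By Bessel's inequality and Cauchy--Schwarz in $r$, its contribution is at most
$$t^2\sqrt{2L}\sum_j2^{-j}\sum_{a\in U_{\le j}}|u_a|\sqrt{\deg_j(a)} .$$
The exceptions in \eqref{eq:degree} contribute $o(1)$ by \eqref{eq:scales}. For each $a$, the sum of $2^{-j}$ over the levels with $a\in U_{\le j}$ is at most $2|u_a|$. We conclude that
$$\sum_{r\text{ good}}|u_r\delta_r|\le4t^2L\sqrt{\lambda L}+o(1)\le4\cdot10^{-4}+o(1).$$

\emph{Step 5: The bad points.} We use the dyadic decomposition of Rademacher and Menshov. Put $\psi_j=\sin(tf_j)$, with $f_0=0$, and let $j(i)=2^i\lfloor j/2^i\rfloor$. Then
$$\psi_j=\sum_{0\le i\le\log_2J}(\psi_{j(i)}-\psi_{j(i+1)}).$$
For fixed $i$, each nonzero difference has the form $\psi_{(2k+1)2^i}-\psi_{2k\cdot2^i}$. Since the $U_j$ are disjoint, Bessel's inequality gives
$$\sum_j\sum_{r\in U_j}\Big|\int(\psi_{j(i)}-\psi_{j(i+1)})h_r\Big|^2\le t^2\sum_k\|f_{(2k+1)2^i}-f_{2k\cdot2^i}\|_{L_2}^2\le t^2L .$$
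The last inequality holds because these differences involve disjoint ranges of levels. The triangle inequality now yields $(\sum_r\delta_r^2)^{1/2}\le Ct\sqrt L\log L$. With \eqref{eq:bad}, we get
$$\sum_{r\text{ bad}}|u_r\delta_r|\le CL^{-1/32}\log L=o(1).$$
This proves \eqref{eq:goal} for every $\alpha\in[0,1]$.

\emph{Step 6: Conclusion.} Let $\Psi(z)=z^2/2-1+\cos z$. Since $0\le\Psi''\le2$ and $\Psi(0)=\Psi'(0)=0$, we have $(z-\sin z)^2=\Psi'(z)^2\le4\Psi(z)$. Also,
$$\frac{d}{d\alpha}\int\Psi(tf_j)=-t\sum\nolimits_{r\in U_j}u_r\delta_r .$$
Integrate over $\alpha\in[0,1]$ and sum over $j$. The left side telescopes, and \eqref{eq:goal} gives $\int\Psi(tf)\le5\cdot10^{-4}t$. Hence
$$\|f-\sin(tf)/t\|_{L_2}^2\le2\cdot10^{-3}/t=2\cdot10^{-5}L .$$
The function $\widetilde x=\sum_rx_rh_r=\real\widehat x+\imag\widehat x$ has $L_1$ norm at most $\sqrt2$ and $L_2$ norm at most $\sqrt L$. Therefore
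$$\|u\|_2^2\le\langle u,x\rangle=\int f\widetilde x\le\frac{\sqrt2}t+\sqrt{2\cdot10^{-5}}\,L\le\frac L{20}.$$
This is the first bound in \eqref{eq:crude}.
\end{proof}

\subsection{Shrinking the Covers}\label{sec:shrink}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take the sets $\Gamma_j$ from Lemmas~\ref{lem:coarse} and~\ref{lem:fine}, and let $q=1+1/\log L$. We maintain a closed convex set $\mathcal C$ containing $x$, initially $\RR^{\ZR}$. Let $y$ always denote the unique minimizer of $\|\widehat y\|_{L_q}^2$ on the current set. The minimum is at most $\ee^2$ by \eqref{eq:holder}. Proposition~\ref{prop:bcl} implies that
\begin{equation}\label{eq:progress}
\|\widehat{y'}\|_{L_q}^2\ge\|\widehat y\|_{L_q}^2+\frac{\|y'-y\|_\infty^2}{2\log L}\qquad(y'\in\mathcal C).
\end{equation}

For $j=1,\dots,J$, perform the following steps.
\begin{enumerate}
\item Let $N_j=\lceil2^j\sum_r(|x_r|-2^{-j-2})_+\rceil$. Intersect $\mathcal C$ with $\{v:\sum_r(|v_r|-2^{-j-2})_+\le2^{-j}N_j\}$.
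\item While some $r\in\Gamma_j\cap\Delta_j$ has $|y_r|<2^{-j-1}$, intersect $\mathcal C$ with $\{v:\sgn(x_r)v_r\ge2^{-j}\}$. Record these indices in $T_j$.
\item Set $S_j=\{r:|y_r|\ge2^{-j-1}\}$.
\end{enumerate}
Every constraint is satisfied by $x$. We have $S_j\supset\Gamma_j\cap\Delta_j$, which proves the first claim of the theorem. Next, $|S_j|\le4N_j$, and
$$\sum\nolimits_j4^{-j}N_j\le\tfrac13+\sum\nolimits_r|x_r|\sum_{j:\,2^{-j}<4|x_r|}2^{-j}\le\tfrac13+8L.$$
This proves the second claim.

By \eqref{eq:progress}, each index in $T_j$ raises the minimum by at least $4^{-j}/(8\log L)$. Thus
$$\sum\nolimits_j4^{-j}|T_j|\le8\ee^2\log L.$$
The set $S_j$ is determined by $j$ and, for $i\le j$, the integers $N_i$ and the signed sets $T_i$. The order in which the constraints were added is irrelevant.

We describe $T_i$ by first describing $\Gamma_i$. Put $Y=\exp(L^{1/3})$. Signed subsets $T$ of a known set $\Gamma$ can be given cost $|T|\log Y+2|\Gamma|/Y$, because the sum of $Y^{-|T|}$ over all of them is $(1+2/Y)^{|\Gamma|}$. The integers $j$ and $N_i\le2^JR$ cost at most $C\log R$ each. We obtain a code with
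$$\ell(S_j)\le\sum_{i\le j}\Big[\ell_0(\Gamma_i)+C\log R+L^{1/3}|T_i|+2|\Gamma_i|/Y\Big].$$
Multiply by $4^{-j}$ and sum. By \eqref{eq:crude}, the result is at most $C(\log R+L^{7/8}+L^{1/3}\log L)$, which proves the third claim.
\end{proof}

\section{Stable Recovery}\label{app:stable}

\subsection{A Uniform Deviation Bound}

Let $\ell$ be the code from Theorem~\ref{thm:cover}, and fix an integer $m\ge1$. A \emph{profile} consists of a residue class $I\subset\{1,\dots,J\}$ modulo $m$ and sets $(S_j)_{j\in I}$ such that
$$\sum\nolimits_{j\in I}4^{-j}|S_j|\le33L,\qquad\sum\nolimits_{j\in I}4^{-j}\ell(S_j)\le4^{-m}L.$$
Within a profile, all level indices range over $I$. Put $S_j'=S_j\setminus S_{<j}$. The \emph{weight} of the profile is the vector $w$ that equals $2^{-j}$ on $S_j'$ and vanishes outside these sets. Thus $\|w\|_2^2\le33L$. Define
$$G(w,s)=\sum\nolimits_rw_r\min\{|X_r(s)|,w_r\},\qquad\Xi=\sup_{w,\ \|s\|_1\le1}\big[\E G(w,s)-G(w,s)\big].$$
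We assume that at least one profile exists, as it will in our application.

\begin{lemma}\label{lem:dev}
With a constant $C_1$ independent of $m$,
$$\E\Xi\le C_1\big(\sqrt{L\log W}+2^{-m}L\big),\qquad\Prob{\Xi>\E\Xi+\sqrt{66Lv}}\le\ee^{-v}\quad(v>0).$$
\end{lemma}

\begin{proof}
Let $(w,s)$ attain the supremum. Changing row $r$ can decrease $\Xi$ by at most $w_r^2$, and $\sum_rw_r^4\le33L$. Proposition~\ref{prop:conc} gives the tail bound.

For the mean, symmetrization with independent signs $\xi_r$ yields
$$\E\Xi\le2\E\sup_{w,s}\sum\nolimits_r\xi_rw_r\min\{|X_r(s)|,w_r\}.$$
The unit ball of $\ell_1$ lies in the convex hull of the $4W$ atoms $\pm\sqrt2e_\omega,\ \pm\ii\sqrt2e_\omega$. We may therefore take the supremum over probability vectors $\pi$ on the atoms, writing $X_r(\pi)$ for the value at the barycenter.

Let $\pi_*$ be uniform, and let $\beta=\sqrt{L/\log(4W)}$. For a given profile and $0\le j\le J$, put
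$$H_j(\pi)=\sum_{i\in I,\,i\le j}2^{-i}\sum_{r\in S_i'}\xi_r\min\{|X_r(\pi)|,2^{-i}\},\qquad M_j=\max_\pi\big[H_j(\pi)-\beta D(\pi\|\pi_*)\big].$$
Then $M_0=0$ and $\max H_J\le M_J+\beta\log(4W)$. We bound the increments of $M_j$.

Fix $j\in I$ and the sets $(S_i)_{i\le j}$. Condition on $(\xi_r,X_r)$ for $r\in S_{<j}$. For each such $r$, require $X_r(\pi)$ to lie in one of the four closed intervals cut out by $-w_r,0,w_r$. This covers the simplex by $4^{|S_{<j}|}$ closed convex cells, and $H_{j-1}$ is affine on each.

On a nonempty cell, $H_{j-1}-\beta D(\cdot\|\pi_*)$ equals a constant minus $\beta D(\cdot\|\pi_1)$, for some strictly positive $\pi_1$. Let $\pi_0$ be its maximizer on the cell. By Proposition~\ref{prop:kl},
$$H_{j-1}(\pi)-\beta D(\pi\|\pi_*)\le M_{j-1}-\beta D(\pi\|\pi_0)$$
throughout the cell. Hence $M_j-M_{j-1}$ is at most the maximum, over cells, of
$$V=\sup_\pi\Big[2^{-j}\sum_{r\in S_j'}\xi_r\min\{|X_r(\pi)|,2^{-j}\}-\beta D(\pi\|\pi_0)\Big].$$
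Here $\pi$ ranges over all probability vectors supported within the support of $\pi_0$.

The rows in $S_j'$ are independent of the conditioning. Apply Proposition~\ref{prop:contr} and evaluate the resulting supremum by the Gibbs variational formula. Then Jensen's inequality and \eqref{eq:rows} give
$$\E V\le\beta\,\E\log\sum_{\text{atoms }z}\pi_0(z)\exp\Big(\frac{2^{-j}}\beta\sum_{r\in S_j'}\xi_rX_r(z)\Big)\le\frac{4^{-j}|S_j'|}\beta .$$
Changing one pair $(\xi_r,X_r)$ changes $V$ by at most $2\cdot4^{-j}$. By Proposition~\ref{prop:conc}, except with probability $\ee^{-v_j}$,
\begin{equation}\label{eq:V}
V\le4^{-j}|S_j'|/\beta+4^{-j}\sqrt{8|S_j'|v_j}.
\end{equation}

For $v>0$, choose
$$v_j=v+j+2|S_{<j}|+\sum_{i\in I,\,i\le j}\ell(S_i).$$
Sum the failure probabilities over the cells, then over the sets $(S_i)_{i\le j}$, and then over $j$, which determines $I$. The total is at most $\ee^{-v}$, because $\ell$ is a code.

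The levels of a profile are $m$ apart, so $\sum_{j\in I}4^{-j}|S_{<j}|\le44\cdot4^{-m}L$. It follows that
$$\sum\nolimits_{j\in I}4^{-j}v_j\le C(1+v+4^{-m}L).$$
Sum \eqref{eq:V} over $j$ and apply Cauchy--Schwarz. With probability at least $1-\ee^{-v}$, every profile satisfies
$$\max H_J\le\beta\log(4W)+33L/\beta+C\sqrt{L(1+v+4^{-m}L)} .$$
Integrating this tail bound proves the estimate for $\E\Xi$.
\end{proof}

\subsection{A Lower Bound for the Sampled Energy}

\begin{thm}[Norm Inequality]\label{thm:norm}
Suppose that $R$ divides $W$ and $L\ge C\log W$. With probability at least $1-\ee^{-cL}$,
\begin{equation}\label{eq:norm}
\|s\|_2\le C\|\Phi s\|_2+60\sqrt{L/R}\,\|s\|_1\qquad\text{for all }s\in\CC^W.
\end{equation}
\end{thm}

\begin{proof}
The claim is trivial if $R\le L$, so we may assume $R\ge2$. Fix a universal $m$ with $C_12^{-m}\le1/(1600m)$. Then take the constant in the hypothesis so large that Theorem~\ref{thm:cover} applies, its cost bound is at most $4^{-m}L$, and $C_1\sqrt{L\log W}\le L/(1600m)$. By Lemma~\ref{lem:dev}, with probability at least $1-\ee^{-cL}$,
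\begin{equation}\label{eq:event}
\Xi\le L/(400m).
\end{equation}
Assume this event.

We need only treat vectors with $\|s\|_2>60\sqrt{L/R}\,\|s\|_1$. Rescale so that $R\|s\|_2^2=3600L$, which makes $\|s\|_1\le1$. By \eqref{eq:parseval}, after replacing $s$ by $\ii s$ if necessary, $\sum_ra_r(s)^2\ge1800L$. Take $x$ from Lemma~\ref{lem:scalar} and its covers $S_j$ from Theorem~\ref{thm:cover}.

Let $P_j$ be the set of $r\in\Delta_j\cap S_j$ with $|x_r|\le a_r(s)$. We account for the energy of $x$ outside these sets. Indices in no level set carry at most $R4^{-J}\le1$. The sets $\Delta_j\setminus S_j$ carry at most $2L/5$. Indices with $|x_r|>a_r(s)$ carry at most $L/5$. The sets $P_j$ therefore carry at least $L/4$, so $\sum_j4^{-j}|P_j|\ge L/16$.

Choose a residue class $I$ with $\sum_{j\in I}4^{-j}|P_j|\ge L/(16m)$. The sets $(S_j)_{j\in I}$ form a profile; let $w$ be its weight. For $j\in I$ and $r\in P_j$, both $w_r$ and $a_r(s)$ are at least $2^{-j}$. By \eqref{eq:rows},
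$$\E G(w,s)\ge\frac3{32}\sum_{j\in I}4^{-j}|P_j|\ge\frac L{200m}.$$
Together with \eqref{eq:event}, this gives
$$\frac L{400m}\le G(w,s)\le\|w\|_2\sqrt R\,\|\Phi s\|_2\le\sqrt{33LR}\,\|\Phi s\|_2 .$$
Since $\|s\|_2=60\sqrt{L/R}$, we obtain $\|s\|_2\le C\|\Phi s\|_2$.
\end{proof}

\subsection{Signal Recovery}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:norm} with $L=R/(240^2K)$. The coefficient of the $\ell_1$ norm in \eqref{eq:norm} becomes $1/(4\sqrt K)$.

Let $h=s^\sharp-s$, and let $\Omega$ be the support of $s_K$. Feasibility gives $\|\Phi h\|_2\le2\eta$. The inequality $\|s^\sharp\|_1\le\|s\|_1$ gives $\|h_{\Omega^c}\|_1\le\|h_\Omega\|_1+2\|s-s_K\|_1$, so
$$\|h\|_1\le2\sqrt K\|h\|_2+2\|s-s_K\|_1 .$$
Substituting in \eqref{eq:norm},
$$\|h\|_2\le2C\eta+\tfrac12\|h\|_2+\frac{\|s-s_K\|_1}{2\sqrt K}.$$
Rearranging proves \eqref{eq:error}. The failure probability is at most $\ee^{-cR/K}$, which is at most $W^{-1}$ when the constant in the sampling rate is large.
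\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Take $W=R$, and set the rows of $\Phi$ indexed by $S$ to zero. The rows remain independent, and \eqref{eq:rows} holds with $3/32$ in place of $3/16$. These are the only probabilistic properties used in Lemma~\ref{lem:dev} and Theorem~\ref{thm:norm}. So \eqref{eq:norm} holds for the modified matrix with $L=C\log R$, after adjusting constants.

If $x$ is supported on $S$, then $s=F^*x$ lies in the kernel of this matrix. Hence $\|s\|_2\le60\sqrt{L/R}\,\|s\|_1$. Finally, $\|f\|_{L_2}=\|s\|_2$ and $\|f\|_{L_1}=\|s\|_1/\sqrt R$.
\end{proof}

\section{Lower Bounds}\label{app:lower}

\subsection{Stable Recovery by Any Method}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $W$ be large in terms of $B$. We show that, outside an event of vanishing probability, stability forces $R>c_BK\log W$.

\emph{Case 1: $R<\sqrt W$.} Suppose that $\Phi$ is $(K,B)$-stable. It has no nonzero $K$-sparse null vector, so $K\le R$. Its squared Frobenius norm is $W$, so at least half of its columns have squared norm at most $2$. Form $K$ disjoint groups of $n=\lfloor W/(2K)\rfloor$ such columns.

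Choose $s$ at random by placing one entry $\pm K^{-1/2}$ in each group, uniformly and independently. Then $\E_s\|\Phi s\|_2^2\le2$, so $\|\Phi s\|_2\le2$ with probability at least $1/2$. Cover the ball of radius $2$ in $\CC^R$ by at most $(1+8B)^{2R}$ balls of radius $1/(2B)$.

By stability, two choices of $s$ whose images lie in the same small ball are at distance at most one. They therefore agree in at least $K/2$ groups. Each small ball thus has probability at most $2^K(2n)^{-K/2}$, and
$$\tfrac12\le(1+8B)^{2R}(2/n)^{K/2}.$$
Since $n\ge\lfloor\sqrt W/2\rfloor$, the claim follows in this case.

\emph{Case 2: $R\ge\sqrt W$.} Put $\delta=1/(4B)$ and $\zeta=\ee^{2\pi\ii/Q}$. There is $p_0=p_0(B)>0$ such that
$$\mathbb P\Big\{\Big|\sum\nolimits_{k<Q}\varepsilon_k\zeta^k\Big|\le\delta\sqrt Q\Big\}\ge p_0\qquad\text{for all }Q\ge2.$$
Indeed, each probability is positive because the sum vanishes when all signs agree. As $Q\to\infty$, the probabilities have a positive limit by the central limit theorem in the plane.

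Let $n=\lfloor c'\log R\rfloor$, where $c'=c'(B)>0$ is so small that $(p_0/2)^{2n}\ge R^{-1/2}$. Form $\lfloor R/(2n)\rfloor$ disjoint windows of $2n$ consecutive rows. For the window starting at row $r_0$, define $s$ by
$$(Fs)_k=\psi_k\zeta^k,\qquad\psi_k=\Big(1-\frac{|k-(r_0+n)Q|}{nQ}\Big)_+ .$$
The triangle $\psi$ is a translate of a normalized autocorrelation, whose DFT is nonnegative. Multiplication by $\zeta^k$ shifts the spectrum by the integer $R$. Therefore
$$\|s\|_1=\sqrt W,\qquad\|s\|_2^2=\sum\nolimits_k\psi_k^2\ge2nQ/3.$$

The vector $\Phi s$ vanishes outside the window. Inside it, $(\Phi s)_r$ differs from $\psi_{rQ}\sum_{k<Q}\varepsilon_{rQ+k}\zeta^k$ by a variable with second moment at most $Q/n^2$. So $|(\Phi s)_r|\le2\delta\sqrt Q$ with probability at least $p_0-(\delta n)^{-2}\ge p_0/2$.

The rows are independent. Except with probability $\exp(-R^{-1/2}\lfloor R/(2n)\rfloor)$, some window has this bound in all of its rows. The corresponding signal satisfies
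$$\|\Phi s\|_2^2\le8\delta^2nQ\le12\delta^2\|s\|_2^2<\|s\|_2^2/B^2 .$$
If $\Phi$ is stable, apply the definition to $s$ and $-s$ with $y=0$ and $\eta=\|\Phi s\|_2$. We get $\|s\|_2\le B\max\{\eta,\|s\|_1/\sqrt K\}$. Since $B\eta<\|s\|_2$, it follows that $K\le3B^2R/(2n)$. As $\log R\ge\frac12\log W$, the proof is complete.
\end{proof}

\subsection{The Restricted Isometry Property}

\begin{proof}[Proof of Theorem~\ref{thm:rip}]
Let $P_{r,k}$ be the sum of the first $k$ signs in block $r$. By the maximal form of Hoeffding's inequality,
$$\max_{r,k}|P_{r,k}|\le2\sqrt{Q\log R}$$
except with probability $2/R$.

Since $Q\ge\log R$, we can split a block into $\lfloor(\log R)/5\rfloor$ nearly equal parts. By Paley--Zygmund and symmetry, the sum over a part is at least half the square root of its length with probability at least $3/32$. Hence, for a universal $c_1>0$ and large $R$,
$$\Prob{P_{r,Q}\ge c_1\sqrt{Q\log R}}\ge R^{-1/2}.$$
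With probability tending to one, at least $d=\lfloor\frac12\log_4\log R\rfloor$ rows have this property. Fix $d$ of them.

Let $c_2=c_1/(8\pi)$. For these rows and $0\le\omega\le c_2R$, summation by parts in \eqref{eq:entries} gives
$$\sqrt W|\varphi_{r\omega}|\ge|P_{r,Q}|-\frac{2\pi\omega}R\max_k|P_{r,k}|\ge\frac{c_1}2\sqrt{Q\log R}.$$
Classify these frequencies by the quadrants containing their $d$ entries. Some class has at least $c_2R/4^d\ge c_2R/\sqrt{\log R}$ members.

For large $R$, we can choose $K'=\lceil R/(c\log R\log\log R)\rceil\le K$ frequencies from this class. Let $s$ be their indicator, normalized in $\ell_2$. The modulus of a sum of numbers in one quadrant is at least $2^{-1/2}$ times the sum of their moduli. Thus
$$\|\Phi s\|_2^2\ge\frac{c_1^2}8\cdot\frac{dK'\log R}R\ge2,$$
provided that $c$ is small enough.
\end{proof}

\end{document}
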